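# Complete Master-Surface Bases at Any Loop Order: A Priori Bounds for Numerical Unitarity

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a provably complete construction of the master-surface integrand bases used in multi-loop numerical unitarity. It applies at any loop order and for any internal and external masses. For a diagram with $n$ independent scalar products, we show that every surface term is the divergence of a vector field with no raised propagator powers, no excess degree, and at most $n-1$ inverse powers of the Baikov polynomial. The exponent $n-1$ is optimal among bounds valid for all polynomials. All surface terms of a given rank therefore follow from one linear system, whose size is known in advance and is singly exponential in $n$. We also derive explicit bounds on the rank of the master integrands and on the seeds that suffice for the Laporta algorithm. A two-loop example shows that the usual unitarity-compatible vectors miss relations, whatever their degree.

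## 1. Introduction

Precise predictions for collider and gravitational-wave experiments require multi-loop scattering amplitudes. A central step in their calculation is the reduction to master integrals through integration-by-parts (IBP) identities [1, 2]. In numerical unitarity, the reduction is built into the parametrization of the integrand, whose terms are either master integrands or surface terms that integrate to zero [3]. The Caravel framework [4] implements this method. The release described in ref. [4] contains such parametrizations for all one-loop diagrams and for the two-loop diagrams of selected massless processes. For other diagrams they must be supplied as input.

The obstacle to a general construction is that a relation among simple integrals may come from a much more complicated total derivative. Surface terms are usually obtained from unitarity-compatible vectors, which solve a syzygy equation [3, 5–7]. Page and Song [8] point out that these do not give all surface terms in general. They argue for completeness in the large-$\epsilon$ limit when a certain critical locus is isolated, and test it computationally at finite $\epsilon$. Coro, Novichkov, Page and Song [9] construct syzygies from Landau singularities, under two hypotheses on the associated ideals. Higher-order annihilators provide further relations [10], and Wang and Yang [11] obtain very fast reductions by lifting relations from the critical-point ring. These methods do not say in advance how large an ansatz contains every relation. The seeds of the Laporta algorithm are likewise chosen heuristically [12].

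Several general results are known. The number of master integrals is finite [13], and twisted cohomology can be computed with Gröbner bases in the Weyl algebra [14]. For rational integrands, there are explicit bounds on forms that *generate* the cohomology [15]. Bounding the *relations* is harder. Dimca showed that the excess pole order of a primitive is bounded by a constant depending on the hypersurface, and a bound depending only on the dimension has been conjectured [16].

In this article we prove explicit bounds on the relations among dimensionally regulated Feynman integrals. They hold exactly in $\epsilon$, and they need no assumption about critical points, infrared singularities or masses. To our knowledge they are the first such bounds. They turn the construction of a master-surface basis into a single Gaussian elimination of predetermined size. The results are mathematical, and we report no implementation.

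Section 2 sets up the problem and states the bounds. Section 3 constructs the bases, section 4 gives examples, and we conclude in section 5. Appendices A, B and C contain the proofs of the theorems.

## 2. Computational methodology

### 2.1 Integrand parametrization

Consider an $L$-loop diagram $\Gamma$ with loop momenta $\ell_a$ and independent external momenta $p_1,\dots,p_E$. We assume that the Gram matrix $G_{ij}=p_i\cdot p_j$ is invertible. There are
$$n=\tfrac12L(L+1)+LE$$
scalar products $s_{ab}=\ell_a\cdot\ell_b$ and $y_{aj}=\ell_a\cdot p_j$. We take $n\ge2$, which excludes only the one-loop tadpole.

After partial fractioning, the distinct inverse propagators $z_1,\dots,z_k$ can be completed to affine coordinates $z_1,\dots,z_n$ on the space of scalar products. The index $e$ will run over $1,\dots,k$. The propagators have powers $\nu_e\ge1$, and we write $z^\nu=\prod_ez_e^{\nu_e}$ and $|\nu|=\sum_e\nu_e$.

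In the Baikov representation [17], the integral with numerator $N$ is proportional to
$$\int d^nz\;B^\gamma\,\frac{N}{z^\nu},\qquad B=\det\mu,\qquad \mu=s-yG^{-1}y^T,\qquad \gamma=\frac{D-E-L-1}{2}.\tag{1}$$
The degree $d$ of $B$ is at most $2L$. The *rank* of $N$ is its total degree in all of the $z_i$. Subdiagrams are included, since $N$ may cancel propagators.

Let $K$ be a field of characteristic zero containing the kinematic data, which may be symbolic or numerical. We treat $\gamma$ as an indeterminate and set
$$R=K(\gamma)[z_1,\dots,z_n],\qquad R^\circ=R\big[1/(Bz_1\cdots z_k)\big].$$
We call $f\in R^\circ$ *exact* if
$$B^\gamma f=\sum_{i=1}^n\partial_i(B^\gamma h_i)\qquad\text{for some }h_i\in R^\circ .\tag{2}$$
A *surface term* is a polynomial $N\in R$ such that $N/z^\nu$ is exact. This is the unrestricted definition of ref. [8], in which the $h_i$ have arbitrary degrees and pole orders. Relations that follow only from discrete symmetries are not included.

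### 2.2 Bounds on total derivatives

Let $v=\sum_iv_i\partial_i$ be a vector field with $v_i\in R$. We call it *admissible* if $z_e$ divides $v_e$ for every $e$. For an integer $j\ge0$, define
$$S_j(v)=\sum_i\partial_iv_i-\sum_e\nu_e\frac{v_e}{z_e}+(\gamma-j)\frac{v(B)}{B}.\tag{3}$$
The product rule gives
$$B^jN=S_j(v)\quad\Longleftrightarrow\quad B^\gamma\frac N{z^\nu}=\sum_i\partial_i\Big(B^{\gamma-j}\frac{v_i}{z^\nu}\Big).\tag{4}$$
If eq. (4) holds with an admissible $v$, we say that $N$ arises at *level* $j$.

Since $N$ is a polynomial, eq. (4) forces $B$ to divide $v(B)$. Thus $v$ is a unitarity-compatible vector, used in $D-2j$ dimensions. Level zero consists of the usual syzygy surface terms. The levels are nested, because $S_{j+1}(Bv)=B\,S_j(v)$.

Our main result is that the levels stop growing at $j=n-1$, and that at this level power counting fixes the degree of $v$.

**Theorem 1.** *Let $B\in K[z_1,\dots,z_n]$ be any polynomial of degree $d\ge1$, let $0\le k\le n$, and let $r\ge\max(0,|\nu|-n)$. A polynomial $N$ of rank at most $r$ is a surface term if and only if*
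$$B^{n-1}N=S_{n-1}(v)\tag{5}$$
*for an admissible vector field with*
$$\deg v_i\le r+1+(n-1)d.\tag{6}$$

When no propagator is doubled, every $r\ge0$ is allowed. The same argument bounds the rank of the master integrands. This second statement is a twisted counterpart of the generation results of ref. [15].

**Theorem 2.** *For the same $B$ and $k$, every $f\in R^\circ$ differs by an exact term from some $P/(z_1\cdots z_k)$, where $P\in R$ has rank at most*
$$r_0=n(d-1)+k.\tag{7}$$

The level in theorem 1 cannot be lowered without using special properties of $B$.

**Theorem 3.** *For every $n\ge2$ there is a polynomial $B$, with $k=0$, that has a surface term arising at no level below $n-1$, even if the degree of $v$ is unrestricted.*

Theorems 1 and 2 are proved in appendix A, and theorem 3 in appendix C.

### 2.3 Seeds for the Laporta algorithm

For $q\in\{\ell_1,\dots,\ell_L,p_1,\dots,p_E\}$, let $X=X_{b,q}=q\cdot\partial/\partial\ell_b$. The corresponding momentum-space IBP operator is
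$$O_Xf=\frac{\partial}{\partial\ell_b}\cdot(qf)=Xf+D\,\delta_{q,\ell_b}f.\tag{8}$$
Let $\mathcal V(r,t)$ be the span of the functions $P/z^{\nu+a}$, where $P$ has rank at most $r$, all $a_e\ge0$, and $\sum_ea_e\le t$. This space is spanned by finitely many monomial seeds, each with at most $t$ additional dots.

**Theorem 4.** *Let $B$ be the Baikov polynomial and let $r\ge\max(0,|\nu|-n)$. For $f\in\mathcal V(r,0)$ the following are equivalent:*

1. *$f$ is exact;*
2. *$f$ is a linear combination of the identities (8), with arbitrary seeds from $\Gamma$ and its subdiagrams;*
3. *$f=\sum_XO_Xf_X$ with all $f_X\in\mathcal V(r+1+2Ln,\;Ln)$.*

Thus $Ln$ additional dots and $2Ln+1$ additional units of rank always suffice to find every IBP relation among the target integrals. The theorem also shows that definition (2) agrees with the momentum-space one, so that our surface terms integrate to zero in dimensional regularization. The proof is in appendix B.

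## 3. Construction of master-surface bases

### 3.1 The linear system

Let $\Gamma$ be a maximal diagram of an amplitude. Write a tensor basis for $\Gamma$ and its subdiagrams over the common denominator $z^\nu$. This gives linearly independent polynomials $N_1,\dots,N_T$, which we order so that subdiagrams precede their parents. They may reflect any theory-specific power counting. Choose $r\ge\max(0,|\nu|-n)$ at least as large as all their ranks.

1. List the admissible monomial vector fields $v$ that satisfy eq. (6).
2. Form the matrix whose columns are the coefficient vectors of the polynomials $B\,S_{n-1}(v)$, followed by those of $B^nN_1,\dots,B^nN_T$.
3. Bring the matrix to reduced row echelon form, choosing pivots from left to right.

Let $\mathsf M$ be the set of $\beta$ for which the column $B^nN_\beta$ is a pivot. For each $\alpha\notin\mathsf M$, the echelon form gives coefficients $c_{\alpha\beta}$ and a vector $v$ that solve eq. (5) for
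$$\widetilde N_\alpha=N_\alpha-\sum_{\beta\in\mathsf M,\ \beta<\alpha}c_{\alpha\beta}N_\beta .\tag{9}$$

**Corollary.** *The $\widetilde N_\alpha$ form a basis of all surface terms in the span of $N_1,\dots,N_T$. The $N_\beta$ with $\beta\in\mathsf M$ complete them to a basis of that span, and satisfy no IBP relation of the family.*

*Proof.* The $\widetilde N_\alpha$ are surface terms by eq. (4), and the change of basis (9) is unitriangular. Suppose a nonzero combination of the $N_\beta$ with $\beta\in\mathsf M$ were a surface term. By theorem 1, the same combination of their columns would lie in the span of the first block. This is impossible for pivot columns. ∎

The output enters numerical unitarity directly. If the cut equations give the tensor-basis coefficients $t_\alpha$, the coefficient of the master integral $\beta$ is
$$t_\beta+\sum_{\alpha\notin\mathsf M,\ \alpha>\beta}t_\alpha c_{\alpha\beta}.\tag{10}$$
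Relations among subdiagrams that are visible only through the IBP identities of $\Gamma$, known as magic relations [18], are included. If the $N_\alpha$ span all undoubled integrands of rank at most $r_0$, theorem 2 shows that $\mathsf M$ labels a basis for the entire family, with arbitrary dots and numerators.

### 3.2 Size of the system

Every column is a polynomial of degree at most $r+nd$. The matrix therefore has
$$M=\binom{r+nd+n}{n}\le\Big[\mathrm e\Big(1+2L+\frac rn\Big)\Big]^n\tag{11}$$
rows and at most $(n+1)M$ columns. Elimination takes $O(nM^3)$ field operations. This is polynomial in $r$ for a fixed diagram, and it is $\exp O(n\log(L+1))$ for $r=O(Ln)$.

The same steps can be run with $n-1$ replaced by a lower level $j$. By eq. (4), the result is still a valid decomposition, although its master integrands may be redundant. Theorem 1 gives the level at which an iteration over $j$ can stop.

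### 3.3 Finite fields and the dimensional regulator

The ansatz depends only on $n$, $k$, $d$ and $r$. It is therefore complete at every phase-space point with $\det G\ne0$, including thresholds and degenerate mass configurations.

Fix a rational point and clear denominators, so that the matrix entries lie in $\mathbb Z[\gamma]$ and have degree at most one. Let $\delta(\gamma)$ be a nonzero maximal minor of the pivot columns. By Cramer's rule, $c_{\alpha\beta}=\delta_{\alpha\beta}/\delta$, where both polynomials have degree at most $M$. This bounds in advance the number of samples needed to reconstruct the dependence on $D$.

If $\delta(\gamma_0)\ne0$ in $\mathbb F_p$, the pivot columns remain independent at $\gamma=\gamma_0$, and the expression of each other column through earlier pivots remains valid. Elimination over $\mathbb F_p$ then returns the correct set $\mathsf M$ and the images of the $c_{\alpha\beta}$. For all but finitely many primes, at most $M$ values of $\gamma_0$ are excluded.

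## 4. Examples

### 4.1 A relation missed by unitarity-compatible vectors

Consider the two-loop kite diagram of the QED vacuum polarization at threshold, $p^2=4m^2=1$. Here $n=k=5$, all $\nu_e=1$, and
$$z_{1,2}=\ell_1^2\pm\ell_1\cdot p,\qquad z_{3,4}=\ell_2^2\pm\ell_2\cdot p,\qquad z_5=(\ell_1-\ell_2)^2 .$$
With $y_a=\ell_a\cdot p$, the Baikov polynomial has the homogeneous parts
$$B_2=s_{11}s_{22}-s_{12}^2,\qquad B_3=-s_{22}y_1^2+2s_{12}y_1y_2-s_{11}y_2^2,$$
where
$$s_{11}=\tfrac{z_1+z_2}2,\quad s_{22}=\tfrac{z_3+z_4}2,\quad s_{12}=\tfrac{s_{11}+s_{22}-z_5}2,\quad y_1=\tfrac{z_1-z_2}2,\quad y_2=\tfrac{z_3-z_4}2 .$$

A unitarity-compatible vector has $v_e=z_ea_e$ and $v(B)=bB$, with polynomials $a_e$ and $b$. Its surface term takes the value $\gamma\,b(0)$ on the maximal cut $z=0$.

Every monomial $z_e^2$ occurs in $B_2$, so the quadratic part of $v(B)=bB$ gives $a_e(0)=b(0)/2$. The cubic part then reads
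$$\tfrac12b(0)B_3=b^{(1)}B_2-\sum_ea_e^{(1)}z_e\partial_eB_2,\tag{12}$$
where the superscript denotes the linear part. At $z=(2,0,1,1,0)$ we have $B_2=0$ and $z_e\partial_eB_2=0$ for all $e$, while $B_3=-1$. Hence $b(0)=0$. Every level-zero surface term vanishes on the maximal cut, so these vectors leave the scalar kite as a master integral.

The kite is nevertheless reducible, as one expects from the triangle rule [1]. Since $B(0)=0$, we can write $B=\sum_ez_ec_e$ with polynomials $c_e$, so that
$$\frac1{z_1\cdots z_5}=\sum_e\frac{c_e}{B\prod_{e'\ne e}z_{e'}}.$$
Apply theorem 2 to each term, in its own four-propagator family. This gives a surface term $1-\sum_ez_eP_e$, which equals one on the maximal cut. A positive level is therefore necessary even for this elementary diagram.

### 4.2 Two-loop maximal cuts

Theorems 1 and 2 hold for any polynomial. They thus apply on a cut of undoubled propagators, with $B$ restricted to the cut and $n$ replaced by the number of remaining variables. At two loops $d\le4$. Taking $d=4$ and all numerators up to rank $r_0$ gives the following sizes.

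| Maximal cut | Variables | Level | $r_0$ | Matrix |
|---|---|---|---|---|
| Four-point, seven propagators | 2 | 1 | 6 | $120\times184$ |
| Five-point, eight propagators | 3 | 2 | 9 | $2024\times4210$ |

For planar and nonplanar diagrams with any masses, one such elimination gives a provably minimal basis of integrands modulo total derivatives on the cut. The critical points need not be isolated.

Without cuts, the worst-case system is far larger. For a two-loop five-point family with $r=8$, eq. (11) gives $M>10^{11}$. In such cases the bound is a guarantee of termination, and we make no claim that the direct elimination competes in speed with existing reduction programs.

## 5. Conclusions

We have shown that all surface terms of a multi-loop diagram follow from a finite ansatz fixed by the number of scalar products, the degree of the Baikov polynomial and the rank. This gives a complete and minimal master-surface basis for each integral family, at any loop order and for any masses. It replaces the process-specific construction of the parametrization required in ref. [4] by a uniform procedure. It also gives a sufficient set of seeds for the Laporta algorithm.

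The values of the master integrals and the identifications due to graph symmetries remain separate inputs. The exponent $n-1$ is optimal for general polynomials, but for Baikov polynomials we have shown only that it cannot be replaced by zero. Whether their determinantal structure allows a bound depending on $L$ alone is open.

## Appendix A. Proof of theorems 1 and 2

Both theorems assert the solvability of linear equations over $K(\gamma)$, so we may work over its algebraic closure. The auxiliary complex of section A.2 is modelled on the filtered complexes of differential operators used by Mustață and Popa [19], following Saito. Here we build it from vector fields tangent to the propagators, and we keep track of degrees at infinity.

### A.1 Logarithmic forms

Let $U=\{Bz_1\cdots z_k\ne0\}\subset\mathbb A^n\subset\mathbb P^n$. Let $H$ be the hyperplane at infinity and $\Lambda_e$ the hyperplane $z_e=0$. By Hironaka's theorem [20], there is a birational morphism $\pi:Y\to\mathbb P^n$ that is an isomorphism over $U$, with $Y$ smooth and projective and $Z=Y\setminus U$ a simple normal crossing divisor. Moreover $R\pi_*\mathcal O_Y=\mathcal O_{\mathbb P^n}$. The resolution is used only in the proof and never has to be computed.

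We need a standard vanishing theorem [21], whose derivation we recall.

**Lemma 1.** *Let $Y$ be smooth and projective of pure dimension $n$, and let $Z$ be a simple normal crossing divisor with affine complement. For a globally generated line bundle $\mathcal L$,*
$$H^q\big(Y,\Omega^p_Y(\log Z)\otimes\mathcal L\big)=0\qquad\text{for }p+q>n .$$

*Proof.* We use induction on $n$, the case $n=0$ being trivial. By Bertini's theorem, a general section of $\mathcal L$ has a smooth, possibly empty, zero locus $Q$ such that $Z+Q$ has simple normal crossings. Restriction to $Q$ gives the exact sequence
$$0\to\Omega^p_Y(\log(Z+Q))\to\Omega^p_Y(\log Z)\otimes\mathcal L\to\Omega^p_Q(\log Z|_Q)\otimes\mathcal L|_Q\to0 .$$
The right-hand term has the required vanishing by induction. The logarithmic Hodge-to-de Rham spectral sequence degenerates at $E_1$ [22, Cor. 3.2.13]. Hence $H^q$ of the left-hand term is a graded piece of $H^{p+q}_{\rm dR}(Y\setminus(Z\cup Q))$. This group vanishes for $p+q>n$, because the variety is affine of dimension $n$. ∎

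Put $\kappa_e=\nu_e-1$. For $m\ge0$, define the sheaves of rational forms
$$\Omega^p(m)=\Omega_Y^p(\log Z)\otimes\mathcal O_Y\Big(\pi^*\big(mH+\textstyle\sum_e\kappa_e\Lambda_e\big)\Big).$$
They form a complex under $\nabla=\mathrm d+\gamma\,\mathrm d\log B\wedge$. The twisting line bundle is globally generated, so lemma 1 applies to each of them.

Deligne's comparison theorem [23; 21, §2] states that if no residue of a logarithmic connection on a line bundle is a positive integer, its logarithmic complex is quasi-isomorphic to the complex with arbitrary poles along $Z$. Along a component of $Z$, our residue is $\gamma\,\mathrm{ord}(B)-c$, where $c\ge0$ is the multiplicity of the twisting divisor. As $\gamma$ is transcendental, this is never a positive integer. Since $U$ is affine, it follows that
$$\mathbb H^n(Y,\Omega^\bullet(m))\cong\mathcal H:=R^\circ/\{\text{exact functions}\}.$$

Let $\Omega^{\ge1}(m)$ be the subcomplex with the degree-zero term omitted. For $q>0$,
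$$H^q(Y,\Omega^0(m))=H^q(\mathbb P^n,\mathcal O(m+|\kappa|))=0 .$$
Because $n\ge2$, this applies to both $q=n-1$ and $q=n$. The long exact sequence gives
$$\mathbb H^n(Y,\Omega^{\ge1}(m))\cong\mathcal H.\tag{A.1}$$

### A.2 An auxiliary complex

Define vector fields $\theta_i$, dual closed one-forms $\sigma_i$ and weights $w_i$ by
$$(\theta_i,\sigma_i,w_i)=\begin{cases}(z_i\partial_i,\ \mathrm dz_i/z_i,\ 0)&i\le k,\\ (\partial_i,\ \mathrm dz_i,\ 1)&i>k.\end{cases}$$
Each $\sigma_i$ is a global section of $\Omega^1_Y(\log Z)(w_i\pi^*H)$. For $i\le k$ this holds because $z_i$ is invertible on $U$. For $i>k$ it holds because $z_i$ is a section of $\mathcal O_Y(\pi^*H)$ and $\pi^*H$ is supported on $Z$. Write $\sigma=\sigma_1\wedge\dots\wedge\sigma_n$.

Introduce formal commuting variables $u_1,\dots,u_n$. For $j\in\mathbb Z$ and $m\ge0$, set
$$\mathcal C_j(m)^p=\bigoplus_{a\in\mathbb N^n,\ |a|\le j+p-n}\Omega^p(m+w\cdot a)\,u^a,\qquad \nabla_u=\nabla+\sum_iu_i\,\sigma_i\wedge .\tag{A.2}$$
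The operator $\nabla_u$ maps degree $p$ to degree $p+1$, and $\nabla_u^2=0$ because the $\sigma_i$ are closed. Lemma 1 applies to every summand, so the hypercohomology spectral sequence gives
$$\mathbb H^q(Y,\mathcal C_j(m))=0\qquad\text{for }q>n.\tag{A.3}$$

Multiplication by $u_i$ is a map of complexes $\mathcal C_{j-1}(m+w_i)\to\mathcal C_j(m)$. Setting $u=0$ is a map of complexes $\mathcal C_{n-1}(m)\to\Omega^{\ge1}(m)$.

**Lemma 2.** *The following sequence is exact:*
$$\bigoplus_{i=1}^n\mathbb H^n\big(\mathcal C_{n-2}(m+w_i)\big)\xrightarrow{\ \sum u_i\ }\mathbb H^n\big(\mathcal C_{n-1}(m)\big)\xrightarrow{\ u=0\ }\mathcal H\to0.\tag{A.4}$$

*Proof.* For $I\subset\{1,\dots,n\}$, let $w_I=\sum_{i\in I}w_i$, and set
$$\mathcal K_t=\bigoplus_{|I|=t}\mathcal C_{n-1-t}(m+w_I).$$
The Koszul differential of $u_1,\dots,u_n$ gives a sequence of complexes
$$0\to\mathcal K_n\to\dots\to\mathcal K_1\to\mathcal K_0\to\Omega^{\ge1}(m)\to0.\tag{A.5}$$

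To see that it is exact, fix the form degree $p$. Give the summand labelled by $I$ and $u^a$ the multidegree $b=a+\mathbf 1_I$. The constraint in eq. (A.2) becomes $|b|\le p-1$, and the coefficient sheaf becomes $\Omega^p(m+w\cdot b)$. Neither depends on $I$. Each allowed $b$ thus contributes a fixed sheaf, tensored with the multidegree-$b$ part of the Koszul complex of a polynomial ring. That part is exact for $b\ne0$. For $b=0$ the contribution maps isomorphically to $\Omega^p(m)$.

Let $\mathcal N_t$ be the kernel of the map leaving $\mathcal K_t$. Then $\mathcal N_n=0$, and there are exact sequences
$$0\to\mathcal N_t\to\mathcal K_t\to\mathcal N_{t-1}\to0 .$$
By eq. (A.3) and descending induction on $t$, we have $\mathbb H^q(\mathcal N_t)=0$ for all $q>n$ and $t\ge0$. Hence the maps
$$\mathbb H^n(\mathcal K_1)\to\mathbb H^n(\mathcal N_0),\qquad \mathbb H^n(\mathcal K_0)\to\mathbb H^n(\Omega^{\ge1}(m))$$
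are surjective. The kernel of the second is the image of $\mathbb H^n(\mathcal N_0)$. Together with eq. (A.1), this proves the lemma. ∎

### A.3 From cohomology classes to rational functions

The operators $\nabla_i=\theta_i+\gamma\,\theta_i(B)/B$ commute. On top-degree forms define
$$\mathrm{ev}(g\,\sigma\,u^a)=(-\nabla_1)^{a_1}\cdots(-\nabla_n)^{a_n}g,$$
so that
$$\mathrm{ev}(u_i\xi)=-\nabla_i\,\mathrm{ev}(\xi).\tag{A.6}$$

Let $\iota_i$ be contraction with $\theta_i$. Then
$$\nabla_u(g\,\iota_i\sigma\,u^a)=(\nabla_ig+u_ig)\,\sigma\,u^a,$$
which $\mathrm{ev}$ sends to zero. Let $\mathcal F_j(m)$ be the image of $\mathcal C_j(m)^n$ under $\mathrm{ev}$, a subsheaf of the constant sheaf of rational functions. We have obtained a map of complexes $\mathcal C_j(m)\to\mathcal F_j(m)[-n]$, and hence a map
$$\mathrm{ev}:\mathbb H^n(Y,\mathcal C_j(m))\to H^0(Y,\mathcal F_j(m)).$$
It assigns a definite rational function to each cohomology class. Eq. (A.6) continues to hold by functoriality.

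**Lemma 3.** *For $j\ge0$, every $h\in H^0(Y,\mathcal F_j(m))$ has the form $A/(B^{j+1}z^\kappa)$ with $A$ a polynomial, and $\deg h\le m-(n-k)$.*

Here the degree of a rational function is that of its numerator minus that of its denominator.

*Proof.* It suffices to bound the pole order of $h$ along every prime divisor of $\mathbb P^n$. The map $\pi$ is an isomorphism over the generic point of such a divisor. At that point we can write
$$h=\sum_{|a|\le j}(-\nabla)^ag_a,\qquad g_a\sigma\in\Omega^n(m+w\cdot a).$$
There are four cases.

- *A divisor meeting $U$.* The $g_a$ and the coefficients of the $\nabla_i$ are regular, so $h$ is regular.
- *The divisor $\Lambda_e$.* The form $\sigma$ generates $\Omega_Y^n(\log Z)$ here, so $g_a$ has a pole of order at most $\kappa_e$. No $\theta_i$ lowers the order of vanishing along $\Lambda_e$. In particular $\theta_i(B)/B$ is regular, even if $z_e$ divides $B$. Thus $h$ has a pole of order at most $\kappa_e$.
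- *Any other component of $B=0$ in $\mathbb A^n$.* Here $\sigma$ is regular and nonzero, so $g_a$ has at most a simple pole. Each $\nabla_i$ raises the pole order by at most one, which gives at most $j+1$.
- *The divisor $H$.* Here $\Omega^n_Y(\log Z)$ is generated by $\sigma/(z_{k+1}\cdots z_n)$, so $\deg g_a\le m+w\cdot a-(n-k)$. Each $\nabla_i$ lowers the degree by at least $w_i$. Hence $\deg h\le m-(n-k)$. ∎

### A.4 Proof of theorem 1

Sufficiency follows from eq. (4). Conversely, let $N$ be a surface term of rank at most $r$, and put
$$m=r-|\kappa|+(n-k)=r+n-|\nu|\ge0 .$$
The function $N/z^\kappa$ is a section of $\mathcal O_{\mathbb P^n}\big((r-|\kappa|)H+\sum_e\kappa_e\Lambda_e\big)$, and $\sigma$ is a section of $\Omega^n_Y(\log Z)((n-k)\pi^*H)$. Therefore
$$\eta=\frac N{z^\kappa}\,\sigma=\frac N{z^\nu}\,\mathrm d^nz$$
is a global section of $\Omega^n(m)\subset\mathcal C_{n-1}(m)^n$.

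It defines a class $[\eta]\in\mathbb H^n(\mathcal C_{n-1}(m))$ whose image in $\mathcal H$ vanishes. By lemma 2, $[\eta]=\sum_iu_i\xi_i$ with $\xi_i\in\mathbb H^n(\mathcal C_{n-2}(m+w_i))$. Applying $\mathrm{ev}$ gives
$$\frac N{z^\kappa}=\sum_i\nabla_ih_i,\qquad h_i=-\mathrm{ev}(\xi_i).\tag{A.7}$$
By lemma 3,
$$h_i=\frac{A_i}{B^{n-1}z^\kappa},\qquad\deg A_i\le r+w_i+(n-1)d .$$
Set $v_i=z_iA_i$ for $i\le k$ and $v_i=A_i$ for $i>k$. This vector field is admissible and satisfies eq. (6). Multiplying eq. (A.7) by $B^\gamma/(z_1\cdots z_k)$ gives the right-hand side of eq. (4) with $j=n-1$. ∎

### A.5 Proof of theorem 2

Take $\kappa=0$ and $m=0$. By lemma 2, every class in $\mathcal H$ is the image of some $\xi\in\mathbb H^n(\mathcal C_{n-1}(0))$. On the affine variety $U$, the class $\xi$ is represented by a form $\sum_ag_a\sigma u^a$, and its image in $\mathcal H$ is the class of $g_0\sigma$.

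The difference $\mathrm{ev}(\xi)-g_0$ lies in $\sum_i\nabla_iR^\circ$, so $\mathrm{ev}(\xi)\,\sigma$ represents the same class. By lemma 3, every element of $R^\circ$ is therefore equivalent to some
$$\frac{P}{B^nz_1\cdots z_k},\qquad\deg P\le nd-(n-k)=r_0 .$$
This statement also holds with $\gamma$ replaced by the indeterminate $\gamma+n$. Applying that version to $f/B^n$ shows that $B^\gamma\big(f-P/(z_1\cdots z_k)\big)$ is a total derivative. ∎

## Appendix B. Proof of theorem 4

The implication $3\Rightarrow2$ is immediate. We prove $2\Rightarrow1$ and then $1\Rightarrow3$.

### B.1 The IBP operators in Baikov variables

Let $\hat\partial_{ab}=(1+\delta_{ab})\,\partial/\partial s_{ab}$, taken at fixed $y$. Then
$$X_{b,q}=\sum_c(q\cdot\ell_c)\,\hat\partial_{cb}+\sum_j(q\cdot p_j)\frac{\partial}{\partial y_{bj}}.\tag{B.1}$$
One has $\operatorname{div}X_{b,q}=(L+E+1)\delta_{q,\ell_b}$ and $X_{b,q}B=2\delta_{q,\ell_b}B$. Displaying the dependence on $\gamma$, we find
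$$O^\gamma_Xf=B^{-\gamma}\operatorname{div}(B^\gamma fX).\tag{B.2}$$
This proves $2\Rightarrow1$.

Next define
$$W_{ab}=X_{b,\ell_a}-\sum_j(yG^{-1})_{aj}X_{b,p_j}=\sum_c\mu_{ac}\hat\partial_{cb}.\tag{B.3}$$
By Cramer's rule, $B\hat\partial_{cb}=\sum_a\operatorname{adj}(\mu)_{ca}W_{ab}$. This is a combination of the $X$ with polynomial coefficients of degree at most $2L-1$. Solving eq. (B.1) with $q=p_j$ for the $y$-derivatives shows that $B\,\partial/\partial y_{bj}$ is such a combination with degree at most $2L$. The latter bound therefore holds for every $B\partial_i$.

Let $f\in\mathcal V(r,0)$ be exact, and take $v$ from theorem 1. Then $Bv=\sum_Xc_XX$ with $\deg c_X\le r+1+2Ln$. Eqs. (4) and (B.2) give
$$B^nf=\sum_XO_X^{\gamma-n}\big(c_X/z^\nu\big).\tag{B.4}$$

### B.2 Removing the dimension shift

Let $\mathfrak D=\det(\hat\partial_{ab})$. This constant-coefficient operator of order $L$ is a form of Tarasov's dimension-shift operator [24].

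It commutes with the $X_{b,p_j}$, whose coefficients do not involve $s$. The $X_{b,\ell_a}$ generate the $GL(L)$ action on the loop momenta, under which $\mathfrak D$ transforms with the inverse square of the determinant. Hence $[X_{b,\ell_a},\mathfrak D]=-2\delta_{ab}\mathfrak D$. With eq. (8), this gives
$$\mathfrak D\,O_X^{\gamma-1}=O_X^\gamma\,\mathfrak D.\tag{B.5}$$

A derivative maps $\mathcal V(r',t)$ into $\mathcal V(r',t+1)$. Multiplication by a polynomial of degree $c$ maps it into $\mathcal V(r'+c,t)$. Set
$$\mathcal I=\sum_XO_X^\gamma\,\mathcal V(r+1+2Ln,Ln),\qquad f_i=\mathfrak D^i(B^if).$$
Applying $\mathfrak D^n$ to eq. (B.4) gives $f_n\in\mathcal I$. It remains to deduce that $f_0\in\mathcal I$.

Turnbull's identity for symmetric matrices [25] states that
$$B\,\mathfrak D=\operatorname{coldet}\big(W_{ab}+(L-a)\delta_{ab}\big),\tag{B.6}$$
where the factors in each term of the determinant are ordered by column. Define $\widehat W_{ab}\,g=B^{-\gamma}\operatorname{div}(B^\gamma g\,W_{ab})$. Since $W_{ab}B=2\delta_{ab}B$, the formal adjoint of $W_{ab}$ is $-\widehat W_{ab}+2\gamma\delta_{ab}$. Taking the adjoint of eq. (B.6) and expanding gives
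$$\mathfrak D(Bg)=\lambda(\gamma)\,g+\sum_{a,b}\widehat W_{ab}\,P_{ab}\,g,\qquad\lambda(\gamma)=(-1)^L\prod_{a=0}^{L-1}(2\gamma+a).\tag{B.7}$$
Each $P_{ab}$ is a polynomial of degree at most $L-1$ in the $\widehat W$.

Each $\widehat W_{ab}$ maps $\mathcal V(r',t)$ into $\mathcal V(r'+2,t+1)$. By eq. (B.3), $\widehat W_{ab}\,g$ is also a sum of operators $O_X^\gamma$, each acting on $g$ times a polynomial of degree at most one. For $g\in\mathcal V(r',0)$ we conclude that
$$\mathfrak D(Bg)-\lambda(\gamma)g\in\sum_XO^\gamma_X\,\mathcal V(r'+2L-1,L-1).$$

Use this with $g=B^{i-1}f$ and with $\gamma$ replaced by $\gamma-i+1$. Then apply $\mathfrak D^{i-1}$ and eq. (B.5). For $1\le i\le n$ the result is
$$f_i-\lambda(\gamma-i+1)f_{i-1}\in\sum_XO_X^\gamma\,\mathcal V(r+2Li-1,Li-1)\subset\mathcal I .$$
The factors $\lambda(\gamma-i+1)$ are nonzero in $K(\gamma)$. Descending from $f_n\in\mathcal I$, we obtain $f=f_0\in\mathcal I$. ∎

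## Appendix C. Proof of theorem 3

We use a polynomial of the kind that shows the Briançon–Skoda exponent [26] to be optimal. Let $k=0$, $a=3n-1$ and
$$B=\sum_{i=1}^nz_i^a+(z_1\cdots z_n)^3 .$$
In $K[[z]]$, let $\mathfrak m$ be the maximal ideal and $J=(\partial_1B,\dots,\partial_nB)$.

*The Jacobian ideal.* The lowest-order terms $az_i^{a-1}$ of the $\partial_iB$ form a regular sequence. So do the $\partial_iB$, and the monomials with all exponents at most $a-2$ form a basis of $K[[z]]/J$. From $\sum_iz_i\partial_iB=aB+(z_1\cdots z_n)^3$ we obtain
$$B^{n-1}\equiv(-1/a)^{n-1}(z_1\cdots z_n)^{a-2}\not\equiv0\pmod J.\tag{C.1}$$
Put $t=na$. Every monomial of degree $t+a$ is divisible by some $z_i^{a-1}$, so Nakayama's lemma gives $\mathfrak m^{t+a}=\mathfrak m^{t+1}J$.

*The surface term.* Apply theorem 2 to $B^{-t}$, with $\gamma$ replaced by $\gamma+t$. This gives a surface term $N=1-B^tP$ with $P\in R$. Suppose that $N$ arises at level $j$, and expand in $\hbar=1/(\gamma-j)$.

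Consider Laurent series $v$ in $\hbar$ whose coefficients are formal vector fields preserving the ideal $(B)$. Let $\mathcal S$ be the image of these series under
$$\Sigma(v)=\frac{v(B)}B+\hbar\operatorname{div}v .$$
Since $\Sigma=\hbar S_j$, our assumption implies $B^jN\in\mathcal S$.

*Terms of high order.* For $g\in\mathfrak m^t$ we have $gB\in\mathfrak m^{t+1}J$. So there is a $v$ with components in $\mathfrak m^{t+1}$ and $v(B)=gB$. Then $g-\Sigma(v)\in\hbar\,\mathfrak m^t$. Iterating shows that $\mathfrak m^t((\hbar))\subset\mathcal S$. In particular $B^{j+t}P\in\mathcal S$, and hence $B^j=\Sigma(v)$ for some series $v$.

*Poles in $\hbar$.* Suppose that the lowest term of $v$ is $\hbar^{-c}v^{(0)}$ with $c>0$. Then $v^{(0)}(B)=0$. As the $\partial_iB$ form a regular sequence, $v^{(0)}_i=\sum_l\psi_{il}\partial_lB$ with $\psi$ antisymmetric. Define
$$\tilde v_i=v^{(0)}_i+\frac{\hbar}{1+\hbar}\,B\sum_l\partial_l\psi_{il},\qquad\Psi=\sum_{i,l}\partial_l\psi_{il}\,\partial_iB .$$
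The field $\tilde v$ preserves $(B)$, and
$$\Sigma(\tilde v)=\frac{\hbar}{1+\hbar}\Psi+\hbar\Big(-\Psi+\frac\hbar{1+\hbar}\Psi\Big)=0 .$$
Subtracting $\hbar^{-c}\tilde v$ therefore lowers the pole order of $v$ and leaves $\Sigma(v)$ unchanged.

After finitely many steps, $v$ has no pole. The coefficient of $\hbar^0$ in $B^j=\Sigma(v)$ then gives $B^{j+1}\in J$. By eq. (C.1), this requires $j\ge n-1$. ∎

## References

[1] K. G. Chetyrkin, F. V. Tkachov, Nucl. Phys. B 192 (1981) 159.

[2] S. Laporta, Int. J. Mod. Phys. A 15 (2000) 5087, arXiv:hep-ph/0102033.

[3] H. Ita, *Two-loop integrand decomposition into master integrals and surface terms*, arXiv:1510.05626.

[4] S. Abreu, J. Dormans, F. Febres Cordero, H. Ita, M. Kraus, B. Page, E. Pascual, M. S. Ruf, V. Sotnikov, *Caravel: A C++ framework for the computation of multi-loop amplitudes with numerical unitarity*, arXiv:2009.11957.

[5] J. Gluza, K. Kajda, D. A. Kosower, *Towards a basis for planar two-loop integrals*, arXiv:1009.0472.

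[6] K. J. Larsen, Y. Zhang, arXiv:1511.01071; J. Böhm, A. Georgoudis, K. J. Larsen, M. Schulze, Y. Zhang, arXiv:1712.09737.

[7] Z. Wu et al., *Performing integration-by-parts reductions using NeatIBP 1.1 + Kira*, arXiv:2502.20778.

[8] B. Page, Q. Song, *Critical points and syzygies for Feynman integrals*, JHEP 02 (2026) 004, arXiv:2509.17681.

[9] F. Coro, P. P. Novichkov, B. Page, Q. Song, *Feynman integral reduction and Landau singularities*, arXiv:2512.05869.

[10] G. Bertolini, G. Fontana, T. Peraro, *CALICO*, arXiv:2506.13653.

[11] Z. Wang, L. L. Yang, *Opening the black box of Feynman integral reduction*, arXiv:2612.13822.

[12] J. Berman, F. Charton, A. Luna, M. Wilhelm, M. Zeng, *Efficient AI-inspired reduction of Feynman integrals via tube seeding*, arXiv:2606.10698.

[13] A. V. Smirnov, A. V. Petukhov, arXiv:1004.4199; T. Bitoun, C. Bogner, R. P. Klausen, E. Panzer, arXiv:1712.09215.

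[14] T. Oaku, N. Takayama, arXiv:math/9801114.

[15] P. Deligne, A. Dimca, Ann. Sci. Éc. Norm. Supér. 23 (1990) 645; P. Scheiblechner, arXiv:1112.2489.

[16] A. Dimca, *On the de Rham cohomology of a hypersurface complement*, Amer. J. Math. 113 (1991) 763; P. Lairez, *Computing periods of rational integrals*, arXiv:1404.5069.

[17] P. A. Baikov, arXiv:hep-ph/9611449.

[18] G. Crisanti, H. Frellesvig, A. Pokraka, S. Smith, *Magic relations and critical varieties of Feynman integrals*, arXiv:2605.29789.

[19] M. Mustață, M. Popa, *Hodge ideals*, arXiv:1605.08088.

[20] H. Hironaka, Ann. of Math. 79 (1964) 109.

[21] H. Esnault, E. Viehweg, *Lectures on Vanishing Theorems*, Birkhäuser, 1992.

[22] P. Deligne, *Théorie de Hodge II*, Publ. Math. IHÉS 40 (1971) 5.

[23] P. Deligne, *Équations différentielles à points singuliers réguliers*, Lecture Notes in Math. 163, Springer, 1970, §II.3.

[24] O. V. Tarasov, Phys. Rev. D 54 (1996) 6479, arXiv:hep-th/9606018.

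[25] H. W. Turnbull, Proc. Edinburgh Math. Soc. 8 (1948) 76; S. Caracciolo, A. D. Sokal, A. Sportiello, arXiv:0809.3516.

[26] J. Briançon, H. Skoda, C. R. Acad. Sci. Paris Sér. A 278 (1974) 949.
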